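\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}

\newcommand{\step}{\rightsquigarrow}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\stat}{\mathit{stat}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\nat}{\mathtt{nat}}
\newcommand{\ord}{\mathtt{ord}}
\newcommand{\Lim}{\mathit{lim}}
\newcommand{\app}{\mathit{app}}

\begin{document}

\begin{frontmatter}

\title{A Short Normalization Proof for Inductive Data Type Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In ``Inductive Data Type Systems'' (TCS 272, 2002), Blanqui, Jouannaud
and Okada proved that the simply-typed $\lambda$-calculus over strictly
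positive inductive types stays strongly normalizing when rewrite rules
following the General Schema are added. We give a simpler proof.
Reduction is enlarged with two steps, taking an argument of a
constructor and applying a term to a computable one, and a term is
called computable when it terminates for the enlarged relation. This one
definition replaces the interpretation of types, the reducibility
candidates and the ordinal ranks of earlier proofs. The argument applies
to all positive inductive types.
\end{abstract}

\end{frontmatter}


\section{Introduction}

A language that mixes $\lambda$-calculus with user-defined rewrite rules
needs a criterion telling which rules are safe. This paper concerns one
such criterion, the General Schema, and the amount of machinery needed
to justify it.

The subject began with first-order rules, which Breazu-Tannen and
Gallier \cite{BG} and Okada \cite{Oka} combined with typed
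$\lambda$-calculi. Jouannaud and Okada \cite{JO} admitted higher-order
rules through the first General Schema. Blanqui, Jouannaud and Okada
\cite{BJO} recast it in terms of a computable closure and extended it to
types such as Brouwer's ordinals, where a call on $\Lim(F)$ may lead to
a call on $(F\ n)$, as in Coquand's pattern-matching \cite{Coq}. Their
strong normalization theorem is the one we reprove.

Their proof uses the method of Tait and Girard \cite{Tait,GLT}.
Functional types are interpreted by induction, and inductive types by
fixpoints. Seven properties of the interpretation are then established,
with three inductions on types and a notion of neutral term. To compare
$\Lim(F)$ with $(F\ n)$, each computable term of inductive type receives
an ordinal rank, after Mendler \cite{Men}. The later accounts
\cite{BJR,Bla16} keep this architecture.

The closest work to ours is that of Fuhs and Kop
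\cite[Section~2.2]{FK}, taken up in \cite{GHKV}. For the needs of
dependency pairs, they remove the ordinals by requiring computable terms
of base type to terminate for reduction together with the steps from
$C(\vec u)$ to $(u_i\ \vec v)$, where $\vec v$ is computable. This
requirement comes on top of the usual construction. They still take a
fixpoint among sets of reducibility candidates, extend it to functional
types by induction, and ask in a separate clause that the arguments of
constructors be computable.

Our observation is that a termination requirement can replace the usual
construction. We cut the step of Fuhs and Kop into two moves, from
$C(\vec u)$ to $u_i$ and from $u$ to $(u\ v)$, and drop the restriction
to base types. Computability is then defined, in the same way at every
type, as termination and nothing else. Strong normalization, closure
under reduction, closure under application, computability of the
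arguments of constructors, and the well-founded ordering for recursive
calls can all be read off the definition. The definition is circular,
and positivity is used exactly once, to show that it has a solution.

Section~\ref{sec-idts} recalls the calculus and the schema.
Section~\ref{sec-sn} contains the whole proof. Its only outside
ingredients are Tarski's fixpoint theorem and the standard properties of
multiset and lexicographic orderings. Section~\ref{sec-ex} illustrates
the proof and its hypotheses, and Section~\ref{sec-concl} sums up what
has been saved.


\section{Inductive Data Type Systems}
\label{sec-idts}

We follow the arXiv version of \cite{BJO}, and point out the places
where our wording differs in substance.

\subsection{The language}

\begin{defn}[Signature]
\emph{Types} are built with $\to$ from a set $\cI$ of \emph{inductive
types}, and those of the form $s\to t$ are \emph{functional}. An
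occurrence in a type is \emph{negative} if it lies in the domain of an
odd number of arrows.

Each \emph{function symbol} $f\in\cF$ has $n\ge0$ argument types and a
result type, any of which may be functional. Some symbols with result
type $\tb\in\cI$ are declared \emph{constructors} of $\tb$. The letter
$C$ always denotes a constructor. Let $\ge_\cI$ be the least
quasi-ordering such that $\tb\ge_\cI\tc$ whenever $\tc$ occurs in an
argument type of a constructor of $\tb$. Its strict part is $>_\cI$ and
its equivalence is $=_\cI$. The type $\tb$ is \emph{basic} if no
constructor of any $\tc\le_\cI\tb$ has a functional argument type.
\end{defn}

\noindent\textbf{Assumption 1:} The ordering $>_\cI$ is well-founded,
and no $\tc=_\cI\tb$ occurs negatively in an argument type of a
constructor of $\tb$.

\medskip
This is implied by Assumption~1 of \cite{BJO}, which also asks $\tb$ to
occur only strictly positively in these argument types. Being basic is
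understood hereditarily, as it is in the proofs of \cite{BJO}.
Subsection~\ref{subsec-basic} shows that this reading is necessary.

\begin{defn}[Terms]
Given infinitely many variables of each type, the \emph{terms} are the
well-typed expressions
\[ u ::= x \mid \lambda x.u \mid (u\ u) \mid f(u_1,\dots,u_n), \]
taken up to $\alpha$-conversion. We write $u\rhd v$ if $v$ occurs
strictly inside $u$, at a place where none of its free variables is
bound.
\end{defn}

We write $\FV(u)$ for the free variables of $u$, and $(u\ \vec w)$ for
$u$ applied to a possibly empty sequence of terms. Substitutions
preserve types and avoid capture. The substitution $\sigma[x\mapsto v]$
sends $x$ to $v$ and agrees with $\sigma$ elsewhere.

\subsection{Higher-order rewriting}

\begin{defn}[Reduction]
A \emph{rule} is a pair $f(\vec l)\to r$ of terms of the same type with
$\FV(r)\subseteq\FV(\vec l)$. Given a set $R$ of rules, \emph{reduction}
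is the closure under contexts of
\[
f(\vec l\theta)\to r\theta,\qquad
((\lambda x.u)\ v)\to_\beta u\{x\mapsto v\},\qquad
\lambda x.(w\ x)\to_\eta w,
\]
where $f(\vec l)\to r$ is in $R$ and $x\notin\FV(w)$. It is written
$\to$. A term is \emph{strongly normalizable} (SN) if it starts no
infinite reduction.
\end{defn}

The set $R$ may be infinite, and left-hand sides may overlap, be
non-linear, or be headed by constructors.

Both $\to$ and $\rhd$ are stable under substitution. Moreover,
${\to}\cup{\rhd}$ is well-founded on SN terms. Indeed $\rhd$ decreases
size, and $u\rhd v\to v'$ implies $u\to u'\rhd v'$ for some $u'$, so an
infinite sequence would give an infinite reduction of its first term.

\subsection{The General Schema}

A quasi-ordering $\ge_\cF$ on symbols, the \emph{precedence}, is given.

\begin{defn}[Status]
Each symbol $f$ of positive arity has a \emph{status} $\stat_f$, which
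is a finite sequence of disjoint sets of argument positions. A status
turns a sequence of arguments into a sequence of multisets. For a
relation $>$ on terms, $\vec u>_{\stat_f}\vec v$ means that these
sequences decrease lexicographically for the multiset extension of $>$.
Symbols of arity $0$ take part in no such comparison.
\end{defn}

Recall that a multiset decreases when one or more elements are removed
and finitely many are added, each below some removed one. If $>$ is a
well-founded ordering, so is $>_{\stat_f}$ \cite{DM}, and
$\vec u>_{\stat_f}\vec v$ stays true when some $u_i$ are replaced by
greater terms.

\medskip
\noindent\textbf{Assumption 2:} The ordering $>_\cF$ is well-founded,
and equivalent symbols of positive arity share their status.

\medskip
In the next definitions a left-hand side $f(\vec l)$ is fixed, and
$V=\FV(\vec l)$. The conditions $x\notin V$ spell out the convention of
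\cite{BJO} that bound variables differ from free ones.

\begin{defn}[Accessible subterms]
$\Acc$ is the least set that contains
\begin{itemize}
\item[(a1)] each $l_i$;
\item[(a2)] $u$, if it contains $\lambda x.u$ and $x\notin V$;
\item[(a3)] each $u_i$, if it contains $C(\vec u)$;
\item[(a4)] $u$, if it contains $(u\ x)$ and $x\notin V\cup\FV(u)$;
\item[(a5)] each $u$ of basic type such that $l_i\rhd u$ for some $i$.
\end{itemize}
\end{defn}

\begin{defn}[Comparison of arguments]
\label{def-cmp}
Let $Y$ be a set of terms and let $u$, $v$ have the same type $s$.
\begin{itemize}
\item[(i)] If $s$ is functional or basic, $u>^Yv$ means $u\rhd v$.
\item[(ii)] Otherwise, $u>^Yv$ means that $v=(u'\ \vec w)$, where the
terms $\vec w$ are in $Y$ and $u'$ is reached from $u$ by passing, one
or more times, from a constructor-headed term to one of its arguments.
\end{itemize}
\end{defn}

In \cite{BJO}, clause (ii) is stated for all inductive types. At a basic
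type it is a special case of (i), so we lose no rule.

\begin{defn}[Computable closure and General Schema]
$\CC$ is the least set of terms that contains
\begin{itemize}
\item[(c1)] the variables;
\item[(c2)] the members of $\Acc$;
\item[(c3)] $(u\ v)$, if it contains $u$ and $v$;
\item[(c4)] $\lambda x.u$, if it contains $u$ and $x\notin V$;
\item[(c5)] $g(\vec v)$, if it contains $\vec v$ and $f>_\cF g$;
\item[(c6)] $g(\vec v)$, if it contains $\vec v$, $f=_\cF g$ and
$\vec l>^{\CC}_{\stat_f}\vec v$.
\end{itemize}
The rule $f(\vec l)\to r$ \emph{follows the General Schema} when
$r\in\CC$ and $\FV(r)\subseteq\Acc$.
\end{defn}


\section{Strong normalization}
\label{sec-sn}

We begin with the definition of computable terms and their properties,
which hold for any set of rules. We then use the schema to exclude a
minimal non-computable call, and the theorem follows.

\subsection{Computability as termination}

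\begin{defn}[Steps]
For a set $X$ of terms, the relation $\step_X$ consists of the
well-typed steps
\[
\begin{array}{lr@{\ \step_X\ }ll}
(\mathrm R) & u & u' & \text{if } u\to u',\\
(\mathrm C) & C(\vec u) & u_i, & \\
(\mathrm A) & u & (u\ v) & \text{if } v\in X.
\end{array}
\]
Steps (C) and (A) act on the whole term, never inside a context. Let
$W(X)$ be the set of terms that start no infinite $\step_X$-sequence.
\end{defn}

\begin{lem}
\label{lem-fix}
There is a set $K$ of terms such that $K=W(K)$.
\end{lem}

\begin{proof}
Enlarging $X$ adds steps, so $W$ reverses inclusions. Draw a graph on
the types. It has a plain edge from each inductive type to every
argument type of its constructors, a plain edge from $s\to t$ to $t$,
and a \emph{negative} edge from $s\to t$ to $s$. A step keeps the type
or follows a plain edge, and it consults $X$ only across a negative
edge. Hence:
\begin{itemize}
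\item[$(*)$] whether a term of type $s$ is in $W(X)$ depends only on the
members of $X$ whose type is reached from $s$ by a path with exactly one
negative edge.
\end{itemize}

An edge leaving a functional type shortens it, so no path avoids
inductive types forever. Between two successive inductive types $\tb$
and $\tc$, a path traces an occurrence of $\tc$ in an argument type of a
constructor of $\tb$. It uses an odd number of negative edges exactly
when this occurrence is negative. Thus $\ge_\cI$ is reachability between
inductive types, and Assumption~1 gives two facts. Every infinite path
eventually stays in one strongly connected component, and every closed
path has an even number of negative edges.

By the first fact we may define $K$ by well-founded recursion on
components. Let $S$ be a component, and let $L$ be the part of $K$
already defined on the other components reachable from $S$. Split $S$
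into $S_0$ and $S_1$ by the parity of the number of negative edges on a
path from a chosen vertex of $S$. By the second fact this parity does
not depend on the path, since two such paths are closed by the same
return path. Let $\Lambda_i$ be the set of terms with type in $S_i$, and
put
\[ W_i(X)=W(L\cup X)\cap\Lambda_i
   \qquad\text{for } X\subseteq\Lambda_{1-i}. \]
The map $W_0\circ W_1$ on the subsets of $\Lambda_0$ preserves
inclusions, so it has a least fixpoint $K_0$ \cite{Tar}. Put
$K_1=W_1(K_0)$, so that $K_0=W_0(K_1)$, and define $K\cap\Lambda_i=K_i$.
A path from $S_i$ with exactly one negative edge ends in $S_{1-i}$ or
outside $S$. So $(*)$ gives $W(K)\cap\Lambda_i=W_i(K_{1-i})=K_i$.
\end{proof}

Fix such a $K$, call its members \emph{computable}, and write $\step$
for $\step_K$. From now on we use only the equation $K=W(K)$:
\begin{center}
\emph{a term is computable iff it starts no infinite $\step$-sequence.}
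\end{center}
It follows at once that computable terms are SN and that $\step$ is
well-founded on them. They are also closed under $\step$, that is, under
reduction, under taking an argument of a constructor, and under
application to one another.

\begin{lem}[Computability properties]
\label{lem-prop}\leavevmode
\begin{enumerate}
\item Variables are computable.
\item A term $u$ of type $s\to t$ is computable if $(u\ v)$ is, for all
computable $v$ of type $s$.
\item $\lambda x.u$ is computable if $u\{x\mapsto v\}$ is, for all
computable $v$ of the type of $x$.
\item If the terms $\vec u$ are computable and $f(\vec u)$ is not, there
are a rule $f(\vec l)\to r$ and a substitution $\theta$ such that
$u_i\to^*l_i\theta$ for all $i$ and $r\theta$ is not computable.
\item An SN term of basic type is computable.
\end{enumerate}
\end{lem}

\begin{proof}
Items 1, 3 and 4 rest on one remark. Consider a term $(h\ \vec w)$ with
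$\vec w$ computable, where $h$ is a variable, an abstraction with an SN
body, or a term $f(\vec u)$ with SN arguments. Call a step from it
\emph{idle} if it is an (A) step, or a reduction inside that body, some
$u_i$ or some $w_j$. Idle steps preserve this form. A run of idle steps
has finitely many (A) steps, since they shorten the type, and after the
last one it only reduces finitely many SN terms. So every infinite
sequence from $(h\ \vec w)$ has a first step that is not idle. The
result of this step is of course not computable.

\begin{enumerate}
\item When $h$ is a variable, all steps are idle.

\item By item 1, $(u\ x)$ is computable for a variable $x$, so $u$ is
SN. An infinite sequence from $u$ must therefore begin with
$u\to^*u'\step(u'\ v)$, where $v$ is computable. But $(u'\ v)$ is
computable, because $(u\ v)\to^*(u'\ v)$.

\item Taking $v=x$ shows that $u$ is SN. By item 2 it suffices to
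exclude an infinite sequence from $((\lambda x.u)\ v)$ with $v$
computable. Its first non-idle step is a $\beta$- or $\eta$-step at the
head of a term $((\lambda x.u')\ v'\ \vec w)$, where $u\to^*u'$,
$v\to^*v'$ and $\vec w$ is computable. In both cases the result is
$(u'\{x\mapsto v'\}\ \vec w)$. This is computable because
$u\{x\mapsto v\}\to^*u'\{x\mapsto v'\}$, a contradiction.

\item In an infinite sequence from $f(\vec u)$, the first non-idle step
starts from some $(f(\vec u')\ \vec w)$, where $u_i\to^*u'_i$ and
$\vec w$ is computable. It is not a (C) step, as the $u'_i$ are
computable. So $\vec u'=\vec l\theta$ for a rule $f(\vec l)\to r$, and
$(r\theta\ \vec w)$ is not computable. Neither, then, is $r\theta$.

\item A step from a term of basic type is an (R) or a (C) step, and it
leads to a term of basic type. A sequence of such steps lies in
${\to}\cup{\rhd}$, which is well-founded on SN terms.\qedhere
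\end{enumerate}
\end{proof}

\subsection{Computability of function symbols}

To go under binders, we transfer these properties to open terms.

\begin{defn}[Valid terms]
Fix a finite set $V$ of variables and a substitution $\theta$. A
substitution is \emph{admissible} if it agrees with $\theta$ on $V$ and
sends the other variables to computable terms. A term $u$ is
\emph{valid} if $u\sigma$ is computable for every admissible $\sigma$.
\end{defn}

The restriction of $\theta$ to $V$ is admissible by
Lemma~\ref{lem-prop}.1. So when $\FV(u)\subseteq V$, the term $u$ is
valid iff $u\theta$ is computable.

\begin{lem}[Closure properties of valid terms]
\label{lem-valid}
Let $x\notin V$.
\begin{enumerate}
\item The variable $x$ is valid. Valid terms are closed under reduction,
taking an argument of a constructor, and application to one another.
\item $\lambda x.u$ is valid iff $u$ is.
\item If $(u\ x)$ is valid and $x\notin\FV(u)$, then $u$ is valid.
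\end{enumerate}
\end{lem}

\begin{proof}
Item 1 is inherited from computable terms. It gives one half of item 2,
since $((\lambda x.u)\ x)\to u$. Now let $\sigma$ be admissible. For
every computable $v$ of the type of $x$, the substitution
$\sigma'=\sigma[x\mapsto v]$ is admissible too. Substituting $v$ in the
body of $(\lambda x.u)\sigma$ yields $u\sigma'$, so
Lemma~\ref{lem-prop}.3 gives the other half of item 2. In item 3,
$(u\sigma\ v)=(u\ x)\sigma'$ and Lemma~\ref{lem-prop}.2 applies.
\end{proof}

A \emph{call} is a term $f(\vec u)$ whose arguments are computable.

\begin{lem}[Main lemma]
\label{lem-main}
If the rules of $R$ follow the General Schema, every call is computable.
\end{lem}

\begin{proof}
For computable $u$ and $v$ of the same type, let $u\succ v$ mean
$u\,({\to}\cup{\rhd})^+\,v$ if this type is functional or basic, and
$u\step^+v$ otherwise. This is a well-founded ordering on $K$, and it
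contains reduction. Say that the call $g(\vec v)$ is \emph{below} the
call $f(\vec u)$ if $f>_\cF g$, or if $f=_\cF g$ and
$\vec u\succ_{\stat_f}\vec v$. By Assumption~2 this relation is
well-founded.

Suppose that the lemma fails, and let $f(\vec u)$ be a minimal
non-computable call. Take $f(\vec l)\to r$ and $\theta$ from
Lemma~\ref{lem-prop}.4. Then $u_i\to^*l_i\theta$, so each $l_i\theta$ is
computable, while $r\theta$ is not. We use validity for $\theta$ and
$V=\FV(\vec l)$, and reach a contradiction by showing that $r$ is valid.

All members of $\Acc$ are valid. We have just seen case (a1), and cases
(a2) to (a4) are in Lemma~\ref{lem-valid}. In case (a5),
$l_i\theta\rhd u\theta$, so $u\theta$ is SN, hence computable by
Lemma~\ref{lem-prop}.5.

We now show, by induction on $\CC$, that each $t\in\CC$ with
$\FV(t)\cap V\subseteq\Acc$ is valid. This covers $r$. The condition on
variables passes to the premises of each clause, including the terms
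$\vec w$ of Definition~\ref{def-cmp}, because they are subterms of $t$
and no variable of $V$ gets bound. In cases (c1) and (c2), $t$ is
accessible or is a variable outside $V$. Cases (c3) and (c4) are in
Lemma~\ref{lem-valid}.

In cases (c5) and (c6), $t=g(\vec v)$ with $\vec v$ valid. For
admissible $\sigma$, the term $g(\vec v\sigma)$ is thus a call, and by
minimality we need only check that it is below $f(\vec u)$. This is
clear for (c5). For (c6), consider any comparison $l_i>^{\CC}v_j$ that
is used. If it has form (i), then
$l_i\theta=l_i\sigma\rhd v_j\sigma$. If it has form (ii), then
$v_j=(u'\ \vec w)$ with $\vec w$ valid, and
\[ l_i\theta=l_i\sigma\ \step^+\ u'\sigma\ \step^*\
   (u'\sigma\ \vec w\sigma)=v_j\sigma \]
by (C) steps followed by (A) steps. Either way
$l_i\theta\succ v_j\sigma$. Since $\sigma$ also preserves equalities,
$\vec l\theta\succ_{\stat_f}\vec v\sigma$. Finally
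$u_i\succeq l_i\theta$ for all $i$, so
$\vec u\succ_{\stat_f}\vec v\sigma$.
\end{proof}

\begin{thm}[Strong normalization]
\label{thm-sn}
Suppose that Assumptions 1 and 2 hold and that the rules of $R$ follow
the General Schema. Then every term is strongly normalizable for the
union of $\beta$-, $\eta$- and $R$-reduction.
\end{thm}

\begin{proof}
Take $V=\emptyset$. By Lemmas~\ref{lem-valid} and~\ref{lem-main}, the
valid terms include the variables and are closed under abstraction,
application and function symbols. So every term is valid. The identity
being admissible, every term is computable, hence SN.
\end{proof}


\section{Examples and Extensions}
\label{sec-ex}

Nothing in this section is needed for the proof.

\subsection{Brouwer's ordinals}

Let $\ord$ have the constructors zero, successor and $\Lim$, the last
with argument type $\nat\to\ord$. The recursive call in
\[ x+\Lim(F)\ \to\ \Lim(\lambda n.\,x+(F\ n)) \]
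is justified by the two steps $\Lim(F)\step F\step(F\ n)$. In
Lemma~\ref{lem-fix}, the component $\{\ord,\ \nat\to\ord\}$ has no
negative edge inside it. So $S_1$ is empty and $K_0=W(L)\cap\Lambda_0$
is given explicitly. Tarski's theorem is needed only when a type depends
on itself through the domain of an arrow, which \cite{BJO} allows for
mutually inductive types.

Since $K$ turns out to contain every term, we have also shown that
reduction terminates together with (C) and with application to
\emph{arbitrary} terms. This is a simply-typed form of the
well-foundedness of Coquand's ``structurally smaller'' relation
\cite{Coq}.

\subsection{Positive types}

Let $\tb$ have a constructor $C$ with argument type
$(\tb\to\nat)\to\tb$. This type is not strictly positive, but it
satisfies Assumption~1. Its component splits into
$S_0=\{\tb,\ (\tb\to\nat)\to\tb\}$ and $S_1=\{\tb\to\nat\}$, and
Theorem~\ref{thm-sn} applies to rules such as
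$h(C(F))\to s(h((F\ \lambda x.0)))$. The extension to positive types was
conjectured in \cite{BJO}. Such types have been treated since, for
instance in \cite{Bla16}, and we claim no priority for them.

If instead $C$ has argument type $\tb\to\tb$, the equation $K=W(K)$ has
no solution, even for $R=\emptyset$. Indeed Lemma~\ref{lem-prop} would
make $I=\lambda x.x$ and $C(I)$ computable, whereas
$C(I)\step I\step(I\ C(I))\to C(I)$.

\subsection{Basic types}
\label{subsec-basic}

The definition of a basic type in \cite{BJO} mentions only the
constructors of that type, but the proof there that its SN terms are
computable takes their argument types to be basic as well. Without this
the theorem is false, by a variant of Mendler's counterexample
\cite{Men}. Let $\mathtt a$ have no constructor, let $\tc$ have one
constructor $C$ with argument type $\mathtt a\to\mathtt a$, and let
$\tb$ have one constructor $B$ with argument type $\tc$. All three types
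are strictly positive. Take a symbol $f$ from $\tb$ to $\mathtt a$ and
the rule
\[ \app(f(B(C(F))),y)\ \to\ (F\ y). \]
If $\tb$ counted as basic, $F$ would be accessible by (a5) and (a3), and
the rule would follow the schema. Yet $\app(d,d)$ reduces to itself in
two steps for $d=f(B(C(\lambda x.\app(x,x))))$.


\section{Conclusion}
\label{sec-concl}

We have derived the theorem of \cite{BJO} from the equation $K=W(K)$.
The savings are the following.

\begin{enumerate}
\item There are no reducibility candidates and no neutral terms, and no
property of computable terms is proved by induction on types. The
fixpoint is taken among arbitrary sets of terms, so it has no closure
condition to preserve. This is the gain over \cite{FK}.

\item There are no ordinal ranks. The relation that defines
computability also orders the recursive calls on non-basic inductive
types. It contains reduction, so no compatibility has to be proved.

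\item Reductions inside arguments are handled once, in
Lemma~\ref{lem-prop}. The ordering on calls consists of the precedence
and the status alone.
\end{enumerate}

What remains is a computability argument in the tradition of Tait. Like
its predecessors, it needs one recursion along the dependencies between
types, and one induction on calls, whose outline we keep from
\cite{BJO}. Besides the relation of Fuhs and Kop, we have borrowed three
ideas. Step (A) is the transition of Abramsky's applicative transition
systems \cite{Abr}. Looking for the first head step of an infinite
sequence is standard for dependency pairs \cite{AG,KS}. Splitting
components by parity is the classical way to build kernels of graphs
\cite{Ric} and stable models of logic programs \cite{Fag} when there is
no odd cycle.

Our proof uses simple types in two places, to draw the graph and to
bound the number of idle (A) steps. We do not know whether an equally
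short argument exists for polymorphic or dependent types.


\end{document}
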